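\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large OPE blocks of arbitrary spin on the Ryu-Takayanagi surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{12mm}
\noindent
We determine which timelike operator product expansion (OPE) blocks are dual to bulk operators on the Ryu-Takayanagi (RT) surface. The answer holds in every dimension $d\geq 2$, for external and channel operators in arbitrary Lorentz representations, including mixed-symmetry tensors and fermions. For free bulk fields, a block is the integral of a local operator over the RT surface if and only if the twists of the two external operators differ by an integer. Every other block is an explicit integral over the horizon of the entanglement wedge, and this integral cannot be truncated. For the spin-$J$ channel between two scalars we obtain closed formulas, which for $d\geq3$ use the fewest possible derivatives. In particular, neither a non-zero modular frequency nor a dimension $d>2$ rules out an RT dual.
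\end{titlepage}

\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

The product of two primaries in a conformal field theory (CFT) can be organized by conformal families,
\begin{equation}
\cO_T(x_T)\,\cO_B(x_B)=\sum_{\cO}\cB_{\cO}(x_T,x_B)\,.
\end{equation}
The term $\cB_\cO$, in which we include the OPE coefficients, is the OPE block in the channel $\cO$. We call $\cO_T$ and $\cO_B$ the external operators. When they are timelike separated, they sit at the top and bottom of a causal diamond $D$. In a holographic theory this diamond comes with an RT surface $\Sigma$ \cite{RT}, and one can ask whether the block is a bulk operator living on $\Sigma$.

The known cases are special. For scalar external operators of equal dimension and a scalar channel, the block is the integral of the dual field over $\Sigma$, and the stress tensor block is the variation of its area \cite{Czech,deBoer}. Defect versions appear in \cite{FKN,KN}. For spacelike separated operators there is a well-developed description by bulk geodesics \cite{Hijano,dCG,Dyer,Castro,Das}, which also covers timelike pairs in $d=2$ when the modular frequency vanishes. For general dimensions of the external scalars and general channel spin, Chen, Chen, Kobayashi and Nishioka \cite{Chen} represented the timelike block on a hyperboloid with two times rather than in anti-de Sitter (AdS) space; see also \cite{KNO}. They recovered an AdS surface integral in $d=2$ and left the general case open. In $d=2$, Das and Ezhuthachan \cite{DE} proposed to place blocks of non-zero modular frequency on a cylinder around the geodesic.

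The question was taken up for spinning external operators by Nath, Sahoo and Sarkar \cite{NSS}. In $d=2$ they found that a scalar channel block is a geodesic field only if its modular frequency vanishes. In $d>2$ they concluded that top-bottom blocks are not eigenmodes of the modular Hamiltonian, and therefore have no such dual.

Here we answer the question in general. Write $\tau=\Delta-j$ for the twist of a primary, where $j$ is the first entry of its Lorentz highest weight. We show that in any dimension and in any channel
\begin{equation}\label{criterion}
\cB \text{ is an integral of a local bulk operator over } \Sigma
\quad\Longleftrightarrow\quad \tau_T-\tau_B\in\bZ\,.
\end{equation}
The two-dimensional criterion of \cite{NSS} is the special case in which the integrand is an undifferentiated scalar. The higher dimensional obstruction turns out to be absent.

Several ingredients are borrowed. The localization of modular zero modes on $\Sigma$ is due to Faulkner and Lewkowycz \cite{FL}, and gravitational modes of imaginary modular frequency near $\Sigma$ were studied in \cite{dBL}. We use embedding space derivatives to reduce spinning objects to scalar ones, which is the idea behind spinning geodesic diagrams and weight-shifting operators \cite{Dyer,Castro,KKSD,CH}. Three-point functions are treated by the stabilizer method of \cite{KSD}.

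The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:bulk} describes free fields of any spin in terms of a field strength whose components behave as scalars, and evaluates two bulk integrals.
\item Section \ref{sec:blocks} shows that top-bottom blocks are modular eigenmodes in all dimensions. It then puts them in a normal form and computes their commutator with operators in $D$.
\item Section \ref{sec:main} proves \eqref{criterion}. The bulk duals are \eqref{RTformula} for an integer twist difference and \eqref{horizonformula} in general.
\item Section \ref{sec:examples} gives closed formulas for spinning external operators and for the spin-$J$ channel.
\end{itemize}
Appendix \ref{app:conv} deals with analyticity and convergence, appendix \ref{app:F} constructs the field strength, and appendix \ref{app:modular} compares our modular commutator with that of \cite{NSS}. As in that work, the bulk fields are free.

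\section{Free fields on the RT surface and its horizon}\label{sec:bulk}

\subsection{Geometry}

We use the embedding space $\mathbb{R}^{d,2}$ with unit AdS radius. A boundary point $x=(t,\vec x)$ lifts to the null vector $P=\big(\frac{1+x^2}{2},x^\mu,\frac{1-x^2}{2}\big)$. A bulk point with Poincar\'e coordinates $(x',z)$ lifts to $X$ with $X^2=-1$, and
\begin{equation}
-2X\cdot P=\frac{z^2+(x-x')^2}{z}\,.
\end{equation}
By conformal symmetry we may take $x_T=(1,\vec 0)$ and $x_B=(-1,\vec 0)$, so that $P_T\cdot P_B=2$. Decompose
\begin{equation}
X=v\,P_T+u\,P_B+Y\,,\qquad X^2=4uv+Y^2\,,
\end{equation}
where $Y\in\mathbb{R}^{1,d-1}$ is orthogonal to $P_T$ and $P_B$. Then $1/z=u+v+Y^0$. The RT surface $\Sigma$ is the hyperbolic space $u=v=0$, with volume element $dY$. The entanglement wedge is $u,v>0$. Its future horizon is $u=0$, $v>0$, $Y\in\Sigma$, and $v$ is an affine parameter on it.

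For a boundary point let $P_\perp$ be the component of $P$ in $\mathbb{R}^{1,d-1}$, and put
\begin{equation}
a=-2P\cdot P_T=(x-x_T)^2\,,\qquad b=-2P\cdot P_B=(x-x_B)^2\,.
\end{equation}
Then
\begin{equation}\label{XP}
-2X\cdot P=va+ub-2Y\cdot P_\perp\,,\qquad P_\perp^2=-\tfrac14\,ab\,.
\end{equation}
In $D$ both $a$ and $b$ are negative. The complementary diamond $\Omega$ consists of the null vectors with $a,b>0$ and $P_\perp$ future directed. In Minkowski space it is the region $|\vec x|>1+|t|$.

The two tips are preserved by the connected group $H=SO(1,1)\times \mathrm{Spin}(1,d-1)$. An element $h=(\lambda,g)$ acts by
\begin{equation}
P_T\to\lambda P_T\,,\qquad P_B\to\lambda^{-1}P_B\,,\qquad Y\to gY\,,
\end{equation}
so that $a\to a/\lambda$ and $b\to\lambda b$. The boost $\lambda=e^\chi$ is the modular flow of the diamond \cite{CHM}.

\subsection{Fields of any spin}

Let $\cO$ be a primary other than the identity, with dimension $\Delta$ obeying the unitarity bounds. Its Lorentz representation is given by a Young diagram with $J$ columns of heights $d/2\geq k_1\geq\dots\geq k_J$, and possibly one spinor index. Set $\sigma=\frac12$ if the spinor index is present and $\sigma=0$ otherwise, so that $j=J+\sigma$.

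Take complex polarizations with $Z_\alpha\cdot Z_\beta=Z_\alpha\cdot P=0$. If $\sigma=\frac12$, take also a spinor $S$ annihilated by $P\cdot\Gamma$ and all $Z_\alpha\cdot\Gamma$. Define
\begin{equation}
C=(P\wedge\omega_1)\otimes\dots\otimes(P\wedge\omega_J)\otimes S\,,\qquad \omega_i=Z_1\wedge\dots\wedge Z_{k_i}\,.
\end{equation}
The factor $S$ is omitted for bosons, and for a chiral representation the polarizations have fixed chirality. The tensors $C$ span a subspace $\cC_P$ of a fixed finite-dimensional representation $\bT$ of $\mathrm{Spin}(d,2)$. The primary is encoded in an operator $\cO(P,C)$ that is linear in $C\in\cC_P$ and has degree $-\Delta-j$ in $P$ at fixed $C$.

The dual free field $\phi$ is linear in $\cO$ \cite{HKLL}. Its bulk-boundary correlator has the standard form \cite{CGP,CH,NT}
\begin{equation}\label{prop}
\langle\phi(X)\,\cO(P,C)\rangle=\frac{\omega'_1\otimes\dots\otimes\omega'_J\otimes S}{(-2X\cdot P)^{\Delta+\sigma}}\,,\qquad Z'_\alpha=Z_\alpha-\frac{X\cdot Z_\alpha}{X\cdot P}\,P\,,
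\end{equation}
where $\omega_i'$ is built from the $Z'_\alpha$.\footnote{If $\cO$ is complex, the probe in such correlators is its conjugate. If $\cO$ is in a short multiplet, for instance a conserved current, \eqref{prop} is the propagator in a covariant gauge and our identities refer to that gauge. Only three-point functions that obey the shortening condition then occur, so null descendants drop out of the final integrals.} We extend $\phi$ off the hyperboloid with degree $-\Delta-\sigma$. On a homogeneous field the embedding derivative $\partial_X$ is a first order differential operator in AdS, because its radial part is fixed by the degree.

At leading order in $1/N$, an operator $A$ linear in $\cO$ is the sum of a creation part and an annihilation part. These are fixed by $\langle A\,\cO(x)\rangle$ and $\langle\cO(x)A\rangle$, which are holomorphic for $\mathrm{Im}\,x$ in the future and past light cone respectively. All our operator identities mean equality of both correlators. They therefore also hold in any CFT when the two sides act on the vacuum. For $\phi$, the two correlators are the two continuations of \eqref{prop} from spacelike separation, with a relative sign $(-1)^{2j}$.

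In appendix \ref{app:F} we take one curl of $\phi$ on each column. This gives a local, $\bT$-valued field strength $F$ with
\begin{equation}\label{Fprop}
\langle F(X)\,\cO(P,C)\rangle=\frac{C}{(-2X\cdot P)^{\Delta+j}}\,.
\end{equation}
Each component of $F$ thus behaves as a scalar of dimension $\Delta+j$. Now let $Q(P,C)$ be linear in $C\in\bT$ and a homogeneous polynomial of degree $m$ in $P$. Since $\frac12\partial_X(-2X\cdot P)^{-s}=sP\,(-2X\cdot P)^{-s-1}$, the local operator
\begin{equation}\label{PhiQ}
\Phi_Q(X)=\frac{1}{(\Delta+j)_m}\,Q\big(\tfrac12\partial_X,F(X)\big)
\end{equation}
satisfies
\begin{equation}\label{PhiQprop}
\langle\Phi_Q(X)\,\cO(P,C)\rangle=\frac{Q(P,C)}{(-2X\cdot P)^{s}}\,,\qquad s=\Delta+j+m\,.
\end{equation}

\subsection{Two integrals}

Let $P\in\Omega$. By \eqref{XP}, on $\Sigma$ we have $-2X\cdot P=\sqrt{ab}\,\cosh\rho$, where $\rho$ is the distance from $Y$ to the point $2P_\perp/\sqrt{ab}$. Integrating $\cosh^{-s}\rho$ with the measure $\sinh^{d-2}\rho\,d\rho\,d\Omega_{d-2}$ gives, for $\mathrm{Re}\,s>d-2$,
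\begin{equation}\label{int1}
\int_\Sigma \frac{dY}{(-2Y\cdot P_\perp)^{s}}=\frac{\gamma(s)}{\Gamma(s)}\,(ab)^{-s/2}\,,\qquad
\gamma(s)=2^{s-1}\pi^{\frac d2-1}\,\Gamma\Big(\frac s2\Big)\Gamma\Big(\frac{s-d+2}{2}\Big).
\end{equation}
The constant $\gamma(s)$ is finite and non-zero in this range. On the future horizon the integral over $v$ is a beta function, after which \eqref{int1} applies with $s\to s-\nu$. For $0<\mathrm{Re}\,\nu<s-d+2$ we get
\begin{equation}\label{int2}
\int_0^\infty dv\,v^{\nu-1}\int_\Sigma \frac{dY}{(va-2Y\cdot P_\perp)^{s}}
=\frac{\Gamma(\nu)\,\gamma(s-\nu)}{\Gamma(s)}\;a^{-\frac{s+\nu}{2}}\,b^{-\frac{s-\nu}{2}}\,.
\end{equation}
Both formulas continue to the two complex domains in which the Wightman functions are defined (appendix \ref{app:conv}).

\section{Top-bottom OPE blocks in CFT$_d$}\label{sec:blocks}

\subsection{Blocks as modular eigenmodes}

Let the external operators lie in arbitrary finite-dimensional irreducible Lorentz representations, with tensor product $W$. Their dimensions may be complex, and we write $\delta=\Delta_T-\Delta_B$. The number of fermions among the three operators is even, so $j_T+j_B-j\in\bZ$. Hence
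\begin{equation}\label{twist}
\tau_T-\tau_B\in\delta+j+\bZ\,.
\end{equation}

The block $\cB$ is the $W$-valued operator, linear in $\cO$, which has the same correlators with $\cO$ as the product $\cO_T\cO_B$. For $P\in\Omega$, locality says that the two orderings agree up to statistics:
\begin{equation}
\langle\cB\,\cO(P,C)\rangle=(-1)^{2j}\langle\cO(P,C)\,\cB\rangle\equiv G(P,C)\,.
\end{equation}
The three-point function has degrees $-\Delta_T$ and $-\Delta_B$ in $P_T$ and $P_B$, so
\begin{equation}\label{cov}
G(hP,hC)=\lambda^{\delta}\,g\cdot G(P,C)\,,\qquad h=(\lambda,g)\in H\,.
\end{equation}
We allow any $G$ obeying \eqref{cov}, that is, any combination of tensor structures of either parity. The shadow integrals over $D$ used in \cite{Czech,deBoer,NSS} are included. Indeed they are linear in $\cO$, covariant under $H$, and (anti)commute with $\cO$ in $\Omega$.

The boost is implemented by $U=e^{i\chi H_{mod}/2\pi}$, where $H_{mod}$ is the total modular Hamiltonian. Equation \eqref{cov} says that $U\cB\,U^{-1}=e^{-\delta\chi}\cB$, or
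\begin{equation}\label{eigen}
[H_{mod},\cB]=2\pi i\,\delta\,\cB\,.
\end{equation}
The two-dimensional eigenvalue equation of \cite{NSS} therefore holds for every $d$ and all spins. Appendix \ref{app:modular} confirms this directly on the shadow integral.

\subsection{A normal form}

\begin{lemma}
Choose any $\nu\in\delta+j+\bZ$. Every solution of \eqref{cov} is a finite sum
\begin{equation}\label{normal}
G(P,C)=\sum_r Q_r(P,C)\;a^{-\frac{s_r+\nu}{2}}\,b^{-\frac{s_r-\nu}{2}}\,,\qquad s_r=\Delta+j+m_r\,.
\end{equation}
Each $Q_r$ is $W$-valued, $H$-covariant, linear in $C\in\bT$, and a homogeneous polynomial of degree $m_r$ in $P$. The $s_r$ can be taken as large as we wish.
\end{lemma}

\begin{proof}
Let $e_0$ be the unit time vector of $\mathbb{R}^{1,d-1}$. The point
\begin{equation}\label{P0}
P_0=-\tfrac14(P_T+P_B)+\tfrac12e_0\in\Omega
\end{equation}
has $a=b=1$, and its stabilizer in $H$ is the compact group $K=\mathrm{Spin}(d-1)$. The map $G(P_0,\cdot):\cC_{P_0}\to W$ commutes with $K$. Extend it by zero on a $K$-invariant complement of $\cC_{P_0}$ in $\bT$. Split the extension as $\sum_w t_w$, where $t_w$ acts on the subspace of $\bT$ on which the boost is $\lambda^w$. The weights $w$ lie in $j+\bZ$.

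Each $t_w$ is a $K$-invariant vector in $\mathrm{Hom}(\bT,W)$, which is a finite-dimensional representation of $\mathrm{Spin}(1,d-1)$ with integer spins. For $d\geq3$, the branching rule says that the irreducible representations containing a $K$-invariant vector are the symmetric traceless tensors. In rank $\ell$ this vector is the traceless part of $e_0^{\otimes\ell}$. Consequently
\begin{equation}
g\,t_w\,g^{-1}=\sum_\ell q_{w\ell}(y)\,,\qquad y=ge_0\,,
\end{equation}
is a finite sum of covariant homogeneous polynomials $q_{w\ell}$ of degree $\ell$. The same is true for $d=2$, where the irreducible representations are the characters $(y^0\pm y^1)^\ell$.

Any $P\in\Omega$ equals $\kappa\,hP_0$ with $\kappa=\sqrt{ab}$, $\lambda=\sqrt{b/a}$ and $y=2P_\perp/\kappa$. Homogeneity and \eqref{cov} give
\begin{equation}
G(P,C)=\kappa^{-\Delta-j}\lambda^\delta\,g\cdot G(P_0,h^{-1}C)
=\sum_{w,\ell}\kappa^{-\Delta-j-\ell}\,\lambda^{\delta-w}\,q_{w\ell}(2P_\perp)\,C\,.
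\end{equation}
Each term has the form in \eqref{normal}, with $(s,\nu)$ equal to $(\Delta+j+\ell,\,\delta-w)$. Finally, $a$ and $b$ are linear in $P$. Writing $Q=(aQ)/a$ changes $(s,\nu)$ to $(s+1,\nu+1)$, and writing $Q=(bQ)/b$ changes it to $(s+1,\nu-1)$. Since $\delta-w-\nu\in\bZ$, these two moves bring every term to the chosen $\nu$, with $s$ arbitrarily large.
\end{proof}

\subsection{The commutator inside the diamond}

We now continue \eqref{normal} from $\Omega$ into $D$. The ordering $\langle\cB\,\cO(x)\rangle$ corresponds to $t\to t+i\epsilon$. Since $a=\vec x^{\,2}-(t-1)^2$, $b=\vec x^{\,2}-(t+1)^2$ and $|t|<1$ in $D$, this gives
\begin{equation}
a=e^{i\pi}|a|\,,\qquad b=e^{-i\pi}|b|\,.
\end{equation}
The polynomials $Q_r$ are single valued, so every term of \eqref{normal} acquires the same phase $e^{-i\pi\nu}$. The opposite ordering gives $e^{+i\pi\nu}$. Denote the graded commutator by $[\,\cdot\,,\cdot\,\}$. Using \eqref{twist}, we find
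\begin{equation}\label{KMS}
\big\langle[\cB,\cO(x)\}\big\rangle=\Big(1-e^{2\pi i(\tau_T-\tau_B)}\Big)\,\langle\cB\,\cO(x)\rangle\,,\qquad x\in D\,.
\end{equation}
This is the KMS condition for an operator of imaginary modular frequency. The correlator on the right is the boundary value of a holomorphic function. If it vanishes on an open subset of $D$, then $G=0$ and hence $\cB=0$.

\section{Reconstructing OPE blocks in the bulk}\label{sec:main}

We can now combine the two sides. By a local bulk operator we mean a differential operator of finite order acting on $\phi$. Convergence of a bulk integral means locally uniform convergence of its correlators with $\cO(x)$, on the domain described in appendix \ref{app:conv}.

\begin{theorem}
Let $d\geq2$, and let $\cB\neq0$ be a top-bottom OPE block with arbitrary external and channel representations. The following are equivalent:
\begin{enumerate}
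\item[(i)] $\tau_T-\tau_B$ is an integer;
\item[(ii)] $\cB$ is a convergent integral of a local bulk operator over $\Sigma$;
\item[(iii)] $[\cB,\cO(x)\}=0$ for all $x$ in the open diamond $D$.
\end{enumerate}
When they hold, write $G$ in the form \eqref{normal} with $\nu=0$ and $s_r>d-2$. Then
\begin{equation}\label{RTformula}
\cB=\sum_r\frac{\Gamma(s_r)}{\gamma(s_r)}\int_\Sigma dY\;\Phi_{Q_r}(Y)\,.
\end{equation}
For an arbitrary twist difference, write $G$ in the form \eqref{normal} with $0<\mathrm{Re}\,\nu\leq1$ and $s_r>d-1$. Then
\begin{equation}\label{horizonformula}
\cB=\sum_r\frac{\Gamma(s_r)}{\Gamma(\nu)\,\gamma(s_r-\nu)}\int_0^\infty dv\,v^{\nu-1}\int_\Sigma dY\;\Phi_{Q_r}(vP_T+Y)\,.
\end{equation}
If $\tau_T-\tau_B\notin\bZ$, no convergent integral of a local operator over a truncated horizon $0\leq v\leq v_0$ equals $\cB$.
\end{theorem}

\begin{proof}
We begin with \eqref{horizonformula}. The lemma allows the stated choices of $\nu$ and $s_r$. By \eqref{PhiQprop} and \eqref{int2}, the correlator of the right side with $\cO(P,C)$, for $P\in\Omega$, is exactly the sum \eqref{normal}. By appendix \ref{app:conv}, the two Wightman functions of the right side are the two continuations of this sum. They are therefore those of $\cB$.

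If (i) holds, \eqref{twist} allows the choice $\nu=0$. The same argument, with \eqref{int1} in place of \eqref{int2}, gives \eqref{RTformula}. This proves (ii).

Suppose (ii) holds. Every point of the open diamond is spacelike separated from the closure of $\Sigma$. There the two orderings of \eqref{prop}, and of all its derivatives, agree up to statistics. The integrand thus has vanishing graded commutator with $\cO(x)$, and so does the integral. This proves (iii).

If (iii) holds, then \eqref{KMS} and $\cB\neq0$ force $e^{2\pi i(\tau_T-\tau_B)}=1$, which is (i).

For the last statement, take $x\in D$ and $X$ on the truncated horizon. Equation \eqref{XP} gives $-2X\cdot P\geq\sqrt{ab}-v_0|a|$. This is positive on the non-empty open subset $|b|>v_0^2|a|$ of $D$. An integral over the truncated horizon has vanishing graded commutator with $\cO$ on that subset, whereas by \eqref{KMS} $\cB$ does not.
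\end{proof}

The two formulas are connected by the limit $v^{\nu-1}/\Gamma(\nu)\to\delta(v)$ as $\nu\to0$. The block spreads along the horizon with a power law, and collapses onto $\Sigma$ exactly at the integer points. There is also no exceptional value of $\Delta$. For example, the plain integral $\int_\Sigma\phi$ of a scalar diverges for $\Delta\leq d-2$, but \eqref{RTformula} with $Q=ab$ converges for all $\Delta$ allowed by unitarity when $d\leq5$, and higher powers of $ab$ cover every $d$.

\section{Closed formulas}\label{sec:examples}

The integrand in \eqref{RTformula} is not unique, because derivatives along $\Sigma$ can be integrated by parts. In the most common cases there are simpler representatives. Below $n$ is a non-negative integer.

\subsection{Scalar channel with spinning external operators}

\emph{Top-bottom blocks:} For scalar $\cO$, the proof of the lemma shows that the structures correspond to the symmetric traceless components of $W$. With a null polarization $\zeta\in\mathbb{C}^{d}$, the component of rank $\ell$ has
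\begin{equation}
G=(\zeta\cdot P_\perp)^\ell\,a^{-\frac{\Delta+\ell+\delta}{2}}\,b^{-\frac{\Delta+\ell-\delta}{2}}\,.
\end{equation}
Call this block $\cB^{(\ell)}_\delta$. The blocks of a stress tensor and a scalar considered in \cite{NSS} have $\ell=2$. Applying $(\zeta\cdot\partial_{P_\perp})^\ell$ to \eqref{int1}, with $s\to s-\ell$ and $ab=-4P_\perp^2$, gives
\begin{equation}
\int_\Sigma \frac{dY\,(\zeta\cdot Y)^\ell}{(-2Y\cdot P_\perp)^{s}}
=\frac{2^{s+\ell-1}\pi^{\frac d2-1}\,\Gamma\big(\frac{s+\ell}{2}\big)\Gamma\big(\frac{s-\ell-d+2}{2}\big)}{\Gamma(s)}\,\frac{(\zeta\cdot P_\perp)^\ell}{(ab)^{\frac{s+\ell}{2}}}\,.
\end{equation}
By \eqref{XP}, $(-\partial_v)^n(-2X\cdot P)^{-\Delta}=(\Delta)_n\,a^n(-2X\cdot P)^{-\Delta-n}$. For $\Delta+n-\ell>d-2$ it follows that
\begin{equation}\label{scalarchannel}
\int_\Sigma dY\,(\zeta\cdot Y)^\ell\,(-\partial_v)^n\phi
=\frac{2^{\Delta+n+\ell-1}\pi^{\frac d2-1}\,\Gamma\big(\frac{\Delta+n+\ell}{2}\big)\Gamma\big(\frac{\Delta+n-\ell-d+2}{2}\big)}{\Gamma(\Delta)}\;\cB^{(\ell)}_{-n}\,.
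\end{equation}
Exchanging $v$ and $u$ gives $\cB^{(\ell)}_{+n}$. The case $n=\ell=0$ is the result of \cite{Czech,deBoer}.

\medskip\noindent
\emph{Left-right blocks in $d=2$:} Now put the external operators at the endpoints $x_{L},x_R=(0,\mp1)$. Let $\Delta_{LR}$ and $\ell_{LR}$ be the differences of their dimensions and spins, with the holomorphic coordinate taken to be $x^1-t$. Set $a_{L,R}=(x-x_{L,R})^2$, so that $a_La_R=ab$. The scalar channel block has
\begin{equation}
G=(ab)^{-\Delta/2}\,(a_R/a_L)^{\Delta_{LR}/2}\,(b/a)^{\ell_{LR}/2}\,.
\end{equation}
On the geodesic $Y=\frac12(e^\rho P_R+e^{-\rho}P_L)$ the integral is again a beta function. For $\ell_{LR}=-n$ and $\Delta+n>|\mathrm{Re}\,\Delta_{LR}|$,
\begin{equation}
\int_{-\infty}^\infty d\rho\,e^{-\Delta_{LR}\rho}\,(-\partial_v)^n\phi
=\frac{2^{\Delta+n-1}\,\Gamma\big(\frac{\Delta+n+\Delta_{LR}}{2}\big)\Gamma\big(\frac{\Delta+n-\Delta_{LR}}{2}\big)}{\Gamma(\Delta)}\;\cB\,.
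\end{equation}
For $\ell_{LR}=+n$ one uses $\partial_u$. The spin difference is always an integer in this channel, so it never obstructs a geodesic dual. This is consistent with the spinning geodesic diagrams of \cite{Dyer,Castro}, and shows that the cylinder of \cite{DE} can be collapsed onto the geodesic.

\subsection{Spin-$J$ channel between scalars}

For a symmetric traceless $\cO$ and scalar external operators, let $\cB_\delta$ be the block with
\begin{equation}
G=V^J\,a^{-\frac{\Delta+J+\delta}{2}}\,b^{-\frac{\Delta+J-\delta}{2}}\,,\qquad
V=(P\cdot P_T)(Z\cdot P_B)-(Z\cdot P_T)(P\cdot P_B)\,.
\end{equation}
Write $\phi_{v^pu^q}$ for $\phi$ contracted with $p$ copies of $P_T$ and $q$ copies of $P_B$. On $\Sigma$ these vectors are the null normals $\partial_v$ and $\partial_u$. The integrals below are $H$-covariant, and each lower index $v$ or $u$ contributes $-1$ or $+1$ to $\delta$. It is therefore enough to compare correlators at the point $P_0$ of \eqref{P0}.

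There we take $Z=\frac12(P_T-P_B)+\hat n$, with $\hat n$ a unit vector orthogonal to $e_0$. These polarizations span $\cC_{P_0}$ and have $V=-1$. Introduce the Klein coordinates $\vec y=\vec Y/Y^0$ and set $y=\hat n\cdot\vec y$. On $\Sigma$,
\begin{equation}
-2X\cdot P_0=Y^0\,,\qquad P_T\cdot Z'=-(1+y)\,,\qquad P_B\cdot Z'=1-y\,.
\end{equation}
On the horizon $u=0$,
\begin{equation}\label{onhorizon}
-2X\cdot P_0=v+Y^0\,,\qquad P_T\cdot Z'=-\frac{(1+y)\,Y^0}{v+Y^0}\,.
\end{equation}
We have $Y^0=(1-\vec y^{\,2})^{-1/2}$ and $dY=(1-\vec y^{\,2})^{-d/2}d^{d-1}\vec y$. Integrating first over the directions orthogonal to $\hat n$ gives, for $\mathrm{Re}\,s>d-2$,
\begin{align}
I(s;p,q)&\equiv\int_\Sigma dY\,\frac{(1+y)^p(1-y)^q}{(Y^0)^{s}}
=\frac{\pi^{\frac d2-1}\,\Gamma\big(\frac{s-d+2}{2}\big)}{\Gamma\big(\frac s2\big)}\int_{-1}^1dy\,(1+y)^{\frac s2+p-1}(1-y)^{\frac s2+q-1}\nonumber\\
&=2^{s+p+q-1}\pi^{\frac d2-1}\,\frac{\Gamma\big(\frac{s-d+2}{2}\big)\,\Gamma\big(\frac s2+p\big)\,\Gamma\big(\frac s2+q\big)}{\Gamma\big(\frac s2\big)\,\Gamma(s+p+q)}\,.
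\end{align}
We also need the single curl $f_{MN\dots}=\partial_M\phi_{N\dots}-\partial_N\phi_{M\dots}$. By appendix \ref{app:F}, its correlator is $2(\Delta-1)(-2X\cdot P)^{-\Delta-1}(P\wedge Z)\otimes Z'^{\otimes(J-1)}$. Substituting the values above, we obtain
\begin{align}
\int_\Sigma dY\,\phi_{v^pu^q}&=(-1)^q\,I(\Delta;p,q)\;\cB_{q-p}\,, && p+q=J\,,\label{J1}\\
\int_\Sigma dY\,f_{vu\,v^pu^q}&=2(\Delta-1)(-1)^q\,I(\Delta+1;p,q)\;\cB_{q-p}\,, && p+q=J-1\,,\label{J2}\\
\int_\Sigma dY\,(-\partial_v)^n\phi_{v^J}&=(\Delta+J)_n\,I(\Delta+n;J,0)\;\cB_{-J-n}\,.\label{J3}
\end{align}
Exchanging $v$ and $u$ in \eqref{J3} gives $(-1)^J\cB_{J+n}$ with the same coefficient. For $J\geq1$, the unitarity bound $\Delta\geq d-2+J$ makes all these integrals converge. Between them they cover every integer $\delta$. Equation \eqref{onhorizon} also gives, for $0<\mathrm{Re}\,\alpha<\Delta-d+2$,
\begin{equation}
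\int_0^\infty dv\,v^{\alpha-1}\int_\Sigma dY\,\phi_{v^J}
=\frac{\Gamma(\alpha)\,\Gamma(\Delta+J-\alpha)}{\Gamma(\Delta+J)}\,I(\Delta-\alpha;J,0)\;\cB_{\alpha-J}\,.
\end{equation}

For $d\geq3$, equations \eqref{J1}--\eqref{J3} use the fewest derivatives possible for a covariant integrand. A component with $k$ derivatives has boost weight at most $J+k$ in magnitude, so $k\geq|\delta|-J$. If $k=0$, invariance under the rotations fixing a point of $\Sigma$ requires an even number of tangential indices, so $\delta+J$ must be even. The minimum is thus $|\delta|-J$ when $|\delta|>J$. When $|\delta|\leq J$, it is $0$ for even $\delta+J$ and $1$ for odd $\delta+J$.

Two familiar cases provide a check. For a Maxwell field, \eqref{J2} is the flux through $\Sigma$. For the graviton, take $\Delta=d$ and $p=q=1$ in \eqref{J1}. The normal metric is $4\,du\,dv$ and the metric perturbation $h$ is traceless, so the area changes by $-\frac12\int_\Sigma h_{vu}$. The usual dictionary $h_{\mu\nu}\to\frac{16\pi G_N}{d}z^{d-2}T_{\mu\nu}$ means $h=\frac{16\pi G_N}{d}C_T\,\phi$, where $C_T$ normalizes $\langle TT\rangle$. Since $I(d;1,1)=\frac{d}{d+1}\mathrm{Vol}(B^{d-1})$, we find
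\begin{equation}
\frac{\delta\mathrm{Area}}{4G_N}=\frac{2\pi\,\mathrm{Vol}(B^{d-1})}{d+1}\,C_T\,\cB_0\,.
\end{equation}
At $(P_0,Z)$ we have $\langle\cB_0\,T\rangle=1$ and $\langle T_{00}(x)\,T\rangle=C_T$. The right side is therefore exactly the ball modular Hamiltonian $2\pi\int_{B^{d-1}}\frac{1-\vec x^2}{2}\,T_{00}$, as the first law of entanglement requires.

\section{Results and outlook}

\emph{Blocks on the RT surface:} A top-bottom block lives on $\Sigma$ precisely when the external twists differ by an integer. The condition is the same in every dimension and for every channel and tensor structure. It holds automatically if the external operators have equal dimensions and the channel is bosonic, or if they are both bosons of integer dimension.

\emph{Blocks on the horizon:} All the remaining blocks are given by \eqref{horizonformula}. Every timelike block thus has a representation in AdS itself, which was the issue left open in \cite{Chen}.

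\emph{Limitations:} We have worked with free fields on the AdS vacuum. The commutator \eqref{KMS} is exact in any CFT, but we have not studied how bulk interactions correct the integrands in excited states. We have also not treated de Sitter space, where scalar integrals over timelike geodesics are discussed in \cite{NSS,HM}. The field strength \eqref{Fprop} may be useful for extending those results to spinning fields.

\appendix

\section{Analyticity and convergence}\label{app:conv}

Let $\mathcal{T}_\pm$ be the set of $x=\xi+i\eta$ with $\pm\eta$ future timelike. For real $x'$ and $z\geq0$, put $N=z^2+(x-x')^2$. If $x\in\mathcal{T}_\pm$ and $N$ is real, then $\xi-x'$ is orthogonal to $\eta$, so $N\geq-\eta^2>0$. Hence $N$, and likewise $a$ and $b$, avoid the cut $(-\infty,0]$. Principal powers of these quantities define the two Wightman functions.

The closure of the future horizon is the compact set $z^2+\vec x'^{\,2}=(1-t')^2$, $0\leq t'\leq1$, $z\geq0$. Its edge $t'=0$ is the closure of $\Sigma$. Write $r=|\vec x|$. For real $x$ with $r>1+|t|$, the triangle inequality gives
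\begin{equation}
N\geq(r-1+t')^2-(t-t')^2=(r-1+t)(r-1-t+2t')>0
\end{equation}
on the whole horizon. For $x\in D$, it gives $N\geq(1-r)^2-t^2>0$ on the closure of $\Sigma$.

For a given integration region, consider the open set of complex $x$ for which $N$ avoids the cut on the closure of that region. This is the domain on which we require convergence. It contains $\mathcal{T}_\pm$ and a complex neighborhood of the Minkowski part of $\Omega$. For $\Sigma$ it also contains a neighborhood of $D$. For $x$ in a compact subset of this domain, $N$ stays in a compact subset of the cut plane, so
\begin{equation}
\big|(-2X\cdot P)^{-s}\big|\leq\text{const}\times z^{\mathrm{Re}\,s}=\text{const}\times(v+Y^0)^{-\mathrm{Re}\,s}\,.
\end{equation}
The integrals \eqref{int1} and \eqref{int2} therefore converge absolutely and locally uniformly in the stated ranges, and are holomorphic in $x$. Their values on $\Omega$ determine them on $\mathcal{T}_\pm$ by the identity theorem. The same argument applies in section \ref{sec:examples}, where the additional factors are polynomials in $v$ and $Y$.

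\section{The field strength}\label{app:F}

Let $d_i$ be the embedding space exterior derivative acting on the $i$-th factor of \eqref{prop}. From the definition of $Z'_\alpha$,
\begin{equation}
\partial_MZ'_\alpha=-\frac{Z'_{\alpha M}}{X\cdot P}\,P\,,\qquad P\wedge\omega'_i=P\wedge\omega_i\,.
\end{equation}
Suppose that $d_1,\dots,d_{i-1}$ have produced a multiple of
\begin{equation}
(-2X\cdot P)^{-\beta}\,(P\wedge\omega_1)\otimes\dots\otimes(P\wedge\omega_{i-1})\otimes\omega'_i\otimes\dots\otimes\omega'_J\otimes S\,,
\end{equation}
with $\beta=\Delta+\sigma+i-1$. Now apply $d_i$. There are three kinds of term.
\begin{itemize}
\item The derivative of the prefactor replaces $\omega_i'$ by $-\beta\,P\wedge\omega_i/(X\cdot P)$.
\item The derivative of $\omega'_i$ replaces it by $k_i\,P\wedge\omega_i/(X\cdot P)$.
\item The derivative of $\omega'_l$ with $l>i$ wedges some $Z'_\alpha$ with $\alpha\leq k_l\leq k_i$ into $\omega'_i$. This vanishes.
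\end{itemize}
The result is the next expression of the same form, multiplied by $2(\beta-k_i)$. By induction,
\begin{equation}
F=\frac{d_J\cdots d_1\,\phi}{2^J\prod_{i=1}^J(\Delta+\sigma+i-1-k_i)}
\end{equation}
obeys \eqref{Fprop}. For $J=0$ we simply have $F=\phi$.

It remains to check the denominator. For $J\geq1$ the unitarity bound is $\Delta\geq j+d-k_J-1$ \cite{Minwalla}. Since $k_J\leq k_1\leq d/2$, it implies $\Delta>k_1$ except when $j=1$ and $\Delta=k_1=d/2$. In that one case $P,Z_1,\dots,Z_{d/2}$ span a maximal null subspace of fixed chirality, so $C$ is an eigenvector of the Hodge star. A form of this kind is determined algebraically by its contraction with the non-null vector $X$. We then define $F$ as the form of that chirality with $\iota_XF=-\frac12\phi$. It is local and again obeys \eqref{Fprop}.

\section{Shadow integrals as modular eigenmodes}\label{app:modular}

For scalar operators the shadow representation is
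\begin{equation}
\cB\propto\int_Dd^dx\;k(x)\,\cO(x)\,,\qquad k=|a|^{\frac{\Delta-d-\delta}{2}}\,|b|^{\frac{\Delta-d+\delta}{2}}\,.
\end{equation}
The modular flow is generated by $\xi=\frac12(1-t^2-r^2)\partial_t-tr\,\partial_r$, which is tangent to the boundary of $D$. It obeys
\begin{equation}
\xi\cdot\partial a=-(1+t)\,a\,,\qquad \xi\cdot\partial b=(1-t)\,b\,,\qquad \partial\cdot\xi=-d\,t\,,
\end{equation}
and $\frac{i}{2\pi}[H_{mod},\cO]=(\xi\cdot\partial-\Delta t)\,\cO$. Take $\Delta$ large enough for the integral to converge, and integrate by parts. The kernel is multiplied by
\begin{equation}
-\big[\delta-(\Delta-d)\,t\big]+d\,t-\Delta t=-\delta\,.
\end{equation}
This is \eqref{eigen}, with no remainder in any dimension.

Appendix B.1 of \cite{NSS} finds an additional term proportional to $d-2$. In the light-cone coordinates $z=r-t$ and $\bar z=r+t$ used there, and for a unit diamond, its integrand contains the factor $(\bar z-z)+\frac12(z-\bar z)$. The second piece comes from differentiating the measure $r^{d-2}$. That derivative contributes $(d-2)/(z+\bar z)$, but enters the calculation with half this value. When the factor of two is restored, the additional term vanishes identically.

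\end{document}
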